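# A short proof of the extinction-time theorem for two competing SIS epidemics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lopes and Luczak proved that the weaker of two competing SIS strains dies out after a time of order log N with Gumbel fluctuations, while the stronger strain survives for an asymptotically exponential time. We give a short, self-contained proof of their theorem. A Lyapunov estimate and one explicit test function give the distribution function of the first extinction time directly. The proof needs no fluid limit, linearisation or coupling.

## 1. Introduction

### The theorem

Fix $\lambda_1,\lambda_2,\mu_1,\mu_2>0$. In a population of size $N$, let $X_t$ and $Y_t$ be the numbers infected with strains 1 and 2. Write $x=X/N$, $y=Y/N$ and $s=1-x-y$. The pair $(X_t,Y_t)$ is the Markov chain on $\{(X,Y)\in\mathbb Z_{\ge0}^2:X+Y\le N\}$ with transitions

$$
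\begin{aligned}
X&\to X+1\ \text{ at rate }\lambda_1sX, &\qquad X&\to X-1\ \text{ at rate }\mu_1X,\\
Y&\to Y+1\ \text{ at rate }\lambda_2sY, &\qquad Y&\to Y-1\ \text{ at rate }\mu_2Y.
\end{aligned}
$$

Let $\kappa=\inf\{t:Y_t=0\}$ and $\tau=\inf\{t:X_t=0\}$. Put $R_i=\lambda_i/\mu_i$ and

$$
s_*=\frac1{R_1},\qquad x_*=1-s_*,\qquad \rho=\frac{\lambda_2}{\lambda_1},\qquad b=\lambda_2s_*=\rho\mu_1,\qquad \eta=\mu_2-b .
$$

Thus $\eta=\mu_2(1-R_2/R_1)$ and $\rho=R_2\mu_2/(R_1\mu_1)$.

**Theorem** (Lopes and Luczak [8, Theorem 2]). *Suppose that $R_1>\max(R_2,1)$ and that $(x_0,y_0)\to(\alpha,\beta)$ as $N\to\infty$, where $\alpha,\beta>0$ and $\alpha+\beta\le1$.*

*(a) For every $z\in\mathbb R$,*
$$
\mathbb P\Big(\eta\kappa-\log\frac{N\beta\eta}{\mu_2}-\rho\log\frac{x_*}{\alpha}\le z\Big)\longrightarrow e^{-e^{-z}} .
$$

*(b) With $v=\log R_1-1+1/R_1$,*
$$
\mathbb E\tau\sim m_N:=\sqrt{\frac{2\pi}{N}}\,\frac{\lambda_1}{(\lambda_1-\mu_1)^2}\,e^{Nv},
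$$
*and $\tau/\mathbb E\tau$ converges in distribution to an exponential variable of mean 1.*

### Previous proofs

The proof of (a) in [8] follows the chain through three phases.

1. A fluid limit on a bounded time interval brings the chain near the equilibrium $(x_*,0)$.
2. A long-time fluid limit follows it until $Y\approx N^{3/4}$. This uses linearisation, two-sided decay estimates for the differential equation, and an exponential inequality for martingale transforms. A repeated eigenvalue needs separate treatment.
3. A coupling sandwiches $Y$ between two linear birth-and-death chains.

Barbour, Hamza, Kaspi and Klebaner [2, Theorem 1.2] had earlier obtained a Gumbel limit, with a less explicit centring, for a general class of population processes. They also use a long-time fluid limit followed by a coupling with a branching process. The one-strain subcritical results in [3, 5] follow the same pattern. I know of no earlier proof of (a) that avoids this scheme.

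Part (b) is deduced in [8] from the one-strain theorem of Andersson and Djehiche [1]. Foxall [5] identified two gaps in the argument of [1] and gave a complete proof using excursions and coupling.

### What is new

The contribution is the proof. Define

$$
p(r)=\frac{\eta}{\mu_2e^{\eta r}-b},\qquad w(x)=\Big(\frac{x_*}{x}\Big)^{\rho}.
$$

We show that

$$
\big(1-p(T-t)\,w(x_t)\big)^{Y_t},\qquad 0\le t\le T,
$$

is almost a martingale on the whole interval, and that its final value is almost $\mathbf 1\{\kappa\le T\}$. Its initial value therefore approximates $\mathbb P(\kappa\le T)$, which gives the Gumbel law and its centring together (Section 3).

The only input is a crude bound on the distance to equilibrium (Section 2). We never compare the chain with a solution of the differential equation, and all admissible parameters are treated at once. Section 4 proves (b) directly, so the one-strain theorem of [1, 5] is not assumed either. As in the theorem, the rates are fixed; the separate near-critical result of [8] is not considered.

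The ingredients are classical. The function $p$ is Kendall's survival probability [7] for a linear birth-and-death chain with rates $b$ and $\mu_2$. The weight $w$ comes from Volterra's observation [9] that $e^{\eta t}yx^{-\rho}$ is conserved by the limiting differential equation; [8] uses this to compute travel times. The Lyapunov function in Section 2 is that of Volterra and Goh [6, 9].

### Conventions

Constants, including those implicit in $O(\cdot)$ and $\asymp$, depend only on the rates and on $\alpha,\beta$. The value of $C$ may change from line to line, and $N$ is always sufficiently large.

Let $L$ be the generator of the chain. Our main tool is Dynkin's formula for finite chains [4, Chapter 4]. If $f$ is continuously differentiable in $t$ and $\zeta$ is a bounded stopping time, then

$$
\mathbb Ef(\zeta,X_\zeta,Y_\zeta)=f(0,X_0,Y_0)+\mathbb E\int_0^\zeta(\partial_t+L)f(t,X_t,Y_t)\,dt .
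$$

Some of our functions are singular at $x=0$. This is harmless, because we stop the chain before it gets there.

## 2. Approach to equilibrium

**Lemma 1.** *There are constants $\varepsilon>0$ and $c\in(0,\eta]$, and for each $N$ a stopping time $\sigma>0$, such that $\mathbb P(\sigma\le T)\le CTN^{-1/4}$ for all $T\ge0$, and*

$$
x_t\ge2\varepsilon,\qquad |x_t-x_*|+|s_t-s_*|\le C\big(e^{-ct}+N^{-1/8}\big)\qquad\text{for all }t<\sigma. \tag{1}
$$

*Proof.* The first-order part of $L$ is the operator

$$
A=\lambda_1x(s-s_*)\,\partial_x+y\big(\lambda_2(s-s_*)-\eta\big)\,\partial_y .
$$

Let

$$
V(x,y)=\rho\Big(x-x_*-x_*\log\frac{x}{x_*}\Big)+y\ \ge\ 0 .
$$

Since $x-x_*+y=-(s-s_*)$, we have

$$
AV=\lambda_2(s-s_*)(x-x_*+y)-\eta y=-\lambda_2(s-s_*)^2-\eta y .
$$

Put $K=V(\alpha,\beta)+1$, and choose $\varepsilon>0$ so that $V>K+1$ whenever $x<2\varepsilon$. On the triangle $D=\{x\ge\varepsilon,\ y\ge0,\ x+y\le1\}$,

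$$
V\asymp(x-x_*)^2+y\asymp(s-s_*)^2+y. \tag{2}
$$

The first comparison is Taylor's theorem at $x_*$. The second holds because $|x-x_*|$ and $|s-s_*|$ differ by at most $y\le\sqrt y$. Hence $AV\le-2cV$ on $D$ for some $c\in(0,\eta]$.

Define

$$
g=V-Ke^{-2ct},\qquad G=\max(g,0)^3,\qquad \sigma=\inf\{t:g(t,x_t,y_t)\ge N^{-1/4}\}.
$$

Initially $g<0$, so $G(0,x_0,y_0)=0$ and $\sigma>0$. For $t<\sigma$ we have $V(x_t,y_t)<Ke^{-2ct}+N^{-1/4}\le K+1$. By the choice of $\varepsilon$ and (2), this gives (1).

On $D$ we have $(\partial_t+A)g\le-2cg$, and so $(\partial_t+A)G\le0$. The second derivatives of $G$ in $(x,y)$ are bounded on $D$, uniformly in $t$. Jumps of $(x,y)$ have size $1/N$ and total rate $O(N)$, and a jump from a state with $x\ge2\varepsilon$ stays in $D$. Taylor's theorem therefore gives, before time $\sigma$,

$$
(\partial_t+L)G\le(\partial_t+A)G+C/N\le C/N .
$$

By right-continuity, $G\ge N^{-3/4}$ at time $\sigma$. Dynkin's formula at $T\wedge\sigma$ now yields $N^{-3/4}\,\mathbb P(\sigma\le T)\le CT/N$. ∎

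## 3. The weaker strain

From the definition of $p$ and the identity $\mu_2=\eta+b$,

$$
p(0)=1,\qquad p'=-(\eta+bp)\,p,\qquad 0<p(r)\le e^{-\eta r}\quad(r\ge0). \tag{3}
$$

**Proposition 2.** *For all sufficiently large $N$ and $T$,*

$$
\Big|\mathbb P(\kappa\le T)-\big(1-p(T)w(x_0)\big)^{Y_0}\Big|\le CT\delta,\qquad\text{where }\ \delta=e^{-cT}+N^{-1/8}.
$$

*Proof.* For $0\le t\le T$, let

$$
u(t,x)=p(T-t)\,w(x),\qquad F(t,x,Y)=(1-u(t,x))^Y,
$$

with $0^0=1$. For $j=1,2$, let $B_j=\binom Yj u^j(1-u)^{Y-j}$, interpreted as $0$ if $Y<j$. Then

$$
|F|\le1\quad\text{and}\quad|B_j|\le3^j\qquad\text{whenever }0\le u\le\tfrac32 . \tag{4}
$$

Indeed, $B_j$ is a binomial probability if $u\le1$, and otherwise $|B_j|\le3^j\binom Yj2^{-Y}$.

*Step 1: a bound along the path.* Let $t\le T$, $t<\sigma$ and $|\xi-x_t|\le1/N$. The function $w$ is Lipschitz on $[\varepsilon,\infty)$ and $w(x_*)=1$. So (1), (3) and $c\le\eta$ give

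$$
p(T-t)\big(|w(\xi)-1|+|s_t-s_*|\big)\le Ce^{-\eta(T-t)}\big(e^{-ct}+N^{-1/8}\big)\le C\delta. \tag{5}
$$

Take $N$ and $T\ge1$ so large that the right side is at most $\frac12$. Then $0<u(t,\xi)\le\frac32$, so (4) applies at all these points $(t,\xi)$. If $\sigma\le T$, letting $t\uparrow\sigma$ shows that it also applies at $(\sigma,x_\sigma)$.

*Step 2: the generator.* Write $p$ for $p(T-t)$. We have $\partial_tu=(\eta+bp)u$ and $x\,\partial_xu=-\rho u$. Hence

$$
\partial_tF=-(\eta+bp)B_1,\qquad x\,\partial_xF=\rho B_1,\qquad x^2\partial_x^2F=2\rho^2B_2-\rho(\rho+1)B_1 .
$$

Let $t<T\wedge\sigma$. By Step 1 and (4), $\partial_x^2F=O(1)$ within distance $1/N$ of $x_t$, uniformly in $Y$. By Taylor's theorem, the jumps of $X$ contribute to $LF$ the amount

$$
(\lambda_1s-\mu_1)\,x\,\partial_xF+O(1/N)=(\lambda_2s-b)B_1+O(1/N).
$$

The jumps of $Y$ contribute exactly

$$
-\lambda_2sYu(1-u)^Y+\mu_2Yu(1-u)^{Y-1}=(\mu_2-\lambda_2s+\lambda_2su)B_1 .
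$$

Add these two contributions to $\partial_tF$. The terms $\pm\lambda_2sB_1$ cancel, which is the purpose of the weight $w$. Since $\mu_2=\eta+b$ and $b=\lambda_2s_*$, what remains is

$$
(\partial_t+L)F=\lambda_2\,p\,(sw-s_*)\,B_1+O(1/N).
$$

As $|sw-s_*|\le|w-1|+|s-s_*|$, this is $O(\delta)$ by (4) and (5). Dynkin's formula gives

$$
\mathbb EF(T\wedge\sigma,x_{T\wedge\sigma},Y_{T\wedge\sigma})=\big(1-p(T)w(x_0)\big)^{Y_0}+O(T\delta). \tag{6}
$$

*Step 3: the final value.* On $\{\sigma>T\}$, the variable on the left of (6) is $(1-w(x_T))^{Y_T}$. It equals $1$ if $Y_T=0$. Otherwise its absolute value is at most $|1-w(x_T)|\le C\delta$, by (5) at $t=T$. On $\{\sigma\le T\}$, its absolute value is at most $1$, by Step 1. So the left side of (6) is

$$
\mathbb P(Y_T=0)+O(\delta)+O\big(\mathbb P(\sigma\le T)\big).
$$

Since $\{Y_T=0\}=\{\kappa\le T\}$, Lemma 1 completes the proof. ∎

**Proof of part (a).** Define $T$ by

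$$
\eta T=\log(N\beta\eta/\mu_2)+\rho\log(x_*/\alpha)+z .
$$

Then $T\delta\to0$ and

$$
Y_0\,p(T)\,w(x_0)\sim N\beta\cdot\frac{\eta}{\mu_2}e^{-\eta T}\cdot\Big(\frac{x_*}{\alpha}\Big)^\rho=e^{-z}.
$$

As $Y_0\to\infty$, Proposition 2 gives $\mathbb P(\kappa\le T)\to e^{-e^{-z}}$. ∎

Part (a) and Lemma 1 also show that, with $T_N=2\eta^{-1}\log N$,

$$
\mathbb P\big(Y_{T_N}=0,\ X_{T_N}\ge\varepsilon N\big)\to1. \tag{7}
$$

## 4. The stronger strain

In this section write $\lambda,\mu,R,m$ for $\lambda_1,\mu_1,R_1,m_N$. Since $R>1$, we have $v>0$, so $m$ grows exponentially in $N$.

We use the classical recursion for mean passage times of a birth-and-death chain. Set $a_j=0$ for $j>N$, and

$$
a_j=\frac1{\mu j}+R\Big(1-\frac jN\Big)a_{j+1}\quad(1\le j\le N),\qquad h(k)=\sum_{j=1}^ka_j. \tag{8}
$$

At any state with $X\ge1$, (8) gives

$$
Lh(X)=\lambda sXa_{X+1}-\mu Xa_X=-1-\lambda yXa_{X+1}\le-1, \tag{9}
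$$

with equality when $Y=0$.

**Lemma 3.** *Uniformly in $0\le k\le N$, we have $h(k)/m=1-R^{-k}+o(1)$.*

*Proof.* Let $\Pi$ be Poisson with mean $N/R$. Iterating (8) gives

$$
a_1=\sum_{i=1}^N\frac1{\lambda i}\,\frac{N!}{(N-i)!}\Big(\frac RN\Big)^i
=\frac{N!\,(R/N)^Ne^{N/R}}{\lambda N}\ \mathbb E\Big[\frac{N}{N-\Pi};\ \Pi<N\Big].
$$

The variable in the expectation is at most $N$. By Chernoff's bound, $\Pi/N$ lies outside any fixed neighbourhood of $1/R$ with exponentially small probability. The expectation therefore tends to $1/x_*$, and Stirling's formula gives

$$
a_1\sim\frac{\sqrt{2\pi N}\,e^{Nv}}{\lambda Nx_*}=x_*m .
$$

By (8) and induction, $a_j/m\to x_*R^{1-j}$ for each fixed $j$.

Backward induction in (8) shows that $a_j$ is nonincreasing in $j$. Also, (8) gives $a_{j+1}\le a_j/q$ for $j\le Nx_*/2$, where $q=(R+1)/2>1$. Together these imply $a_j\le a_1q^{-\lfloor jx_*/2\rfloor}$ for all $j$. By dominated convergence,

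$$
\sum_{j\ge1}\big|a_j/m-x_*R^{1-j}\big|\to0 .
$$

Finally, $\sum_{j=1}^kx_*R^{1-j}=1-R^{-k}$. ∎

**Proof of part (b).** Each use of Dynkin's formula below is at time $\tau\wedge n$, followed by $n\to\infty$. From (9) and Lemma 3, for every initial state,

$$
\mathbb E\tau\le h(N)=(1+o(1))\,m. \tag{10}
$$

First start the chain at $(k,0)$ with $\varepsilon N\le k\le N$. All errors below are uniform in $k$. When $Y=0$,

$$
LR^{-X}=XR^{-X}\big[\lambda(1-x)(R^{-1}-1)+\mu(R-1)\big]=\frac{\lambda-\mu}{N}\,X^2R^{-X}.
$$

Since $X_t\ge1$ before $\tau$, Dynkin's formula gives $\mathbb E\int_0^\tau R^{-X_t}\,dt\le N/(\lambda-\mu)=o(m)$. With Lemma 3 and (10), this yields

$$
\mathbb E\int_0^\tau\Big|\frac{h(X_t)}m-1\Big|\,dt=o(m).
$$

Now fix $\theta>0$ and apply Dynkin's formula to $e^{-\theta t/m}h(X)$, using equality in (9):

$$
h(k)=\mathbb E\int_0^\tau e^{-\theta t/m}\Big(1+\theta\,\frac{h(X_t)}m\Big)dt
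=\frac{(1+\theta)m}{\theta}\big(1-\mathbb Ee^{-\theta\tau/m}\big)+o(m).
$$

Since $h(k)/m\to1$, it follows that $\mathbb Ee^{-\theta\tau/m}\to1/(1+\theta)$.

Return to the initial state of the theorem. By (7), the Markov property at $T_N$, and $T_N/m\to0$, the same limit holds there. Hence $\tau/m$ converges in distribution to an exponential variable of mean 1. Fatou's lemma gives $\liminf\mathbb E\tau/m\ge1$, and (10) gives the matching upper bound. Thus $\mathbb E\tau\sim m$, and $\tau/\mathbb E\tau$ has the same exponential limit. ∎
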